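# Complete second-order theory of the superfluid transition in a dipolar Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the superfluid transition temperature of a dilute three-dimensional gas of identical dipolar fermions, including every term that enters the pre-exponential factor. The dipoles may be static or may rotate with any ellipticity, as in microwave-dressed molecules. The interaction induced by the medium is found in closed form. For static dipoles we obtain $T_c=2.24\,\varepsilon_F\exp(-\pi\varepsilon_F/12nd^2)$, which corrects the accepted prefactor 1.44. For circular rotation we obtain $T_c=50.6\,\varepsilon_F\exp(-1.0335\,\varepsilon_F/nd^2)$. In this case polarization of the medium raises $T_c$ by a factor of 8.3.

## I. Introduction

Microwave shielding has brought fermionic polar molecules to quantum degeneracy [1], and the deformation of their Fermi surface has now been observed [2]. The dipolar interaction can pair such identical fermions [3], and it is important to know at what temperature this happens.

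For static dipoles, Baranov, Mar'enko, Rychkov and Shlyapnikov [4] solved the first-order pairing problem in all partial waves. Following Gor'kov and Melik-Barkhudarov (GM) [5], they added second-order corrections, partly by Monte Carlo integration, and obtained $T_c=1.44\,\varepsilon_F\exp(-\pi\varepsilon_F/12nd^2)$. This remains the reference result [6]. It omits the exchange self-energy [7,8], which contributes to the prefactor at the same order. Later mean-field calculations [9,10] include the self-energy but omit the polarization of the medium. Both effects have been combined in two dimensions [11,12].

Rotating and microwave-dressed dipoles have been treated in three dimensions at the mean-field level [13,14]. Recent studies of correlations in their pairing concern planar gases [15,16]. We know of no complete three-dimensional prefactor for any polarization.

In this paper we find it for an arbitrary dipolar interaction. The main step is an identity that reduces the particle-hole diagrams, including the crossed one, to a single integral that can be done analytically. The prefactor then follows from the first-order eigenfunction and one table of numbers that is the same for all polarizations. No numerical integration is needed.

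## II. General equations

We consider a uniform gas of density $n=k_F^3/6\pi^2$ with the interaction

$$V(\mathbf r)=-\frac{3d^2}{r^3}\,w(\mathbf r),\qquad V(\mathbf q)=4\pi d^2w(\mathbf q),\qquad w(\mathbf q)=\frac{\mathbf q\cdot D\mathbf q}{q^2}.\tag{1}$$

Up to a rotation and a positive factor, any symmetric traceless tensor $D$ has the form

$$D=\mathrm{diag}\Big(\frac{1-\epsilon}{2},\,0,\,\frac{1+\epsilon}{2}\Big)-\frac13,\qquad 0\le\epsilon\le1 .\tag{2}$$

Static dipoles correspond to $\epsilon=1$. Circular rotation corresponds to $\epsilon=0$, which gives the tail $d^2P_2(\cos\vartheta)/r^3$ of microwave-shielded molecules [14].

We measure momenta in $k_F$ and energies in $\varepsilon_F=\hbar^2k_F^2/2m$. The small parameter is $g=6\pi nd^2/\varepsilon_F$. Angular brackets denote averages over unit vectors, and $H_l=\sum_{j=1}^l1/j$.

The linearized gap equation for the odd function $\Delta$ is

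$$\Delta(\mathbf p)=-\int\frac{d\mathbf k}{2\pi}\,\big[g\,w(\mathbf p-\mathbf k)+g^2U(\mathbf p,\mathbf k)\big]\frac{\tanh(\xi_{\mathbf k}/2T)}{2\xi_{\mathbf k}}\,\Delta(\mathbf k),\tag{3}$$

where $\xi_{\mathbf k}=k^2-1+\Sigma(\mathbf k)$, $\Sigma$ is the exchange self-energy, and $U$ is the induced interaction.

For $\Sigma=0$ and $T\ll1$,

$$\int\frac{d\mathbf k}{2\pi}\frac{\tanh(\xi/2T)}{2\xi}F(\mathbf k)=\mathcal L\,\langle F(\mathbf n)\rangle+\mathrm{f.p.}\!\int_0^\infty\frac{k^2dk}{|k^2-1|}\langle F(k\mathbf n)\rangle .$$

Here $\mathcal L=\ln(2e^\gamma/\pi T)$, and $\gamma$ is Euler's constant. The finite part is defined by excluding $|k^2-1|<\delta$, adding $\langle F(\mathbf n)\rangle\ln\delta$, and letting $\delta\to0$.

Define the operator $[R(k)\phi](\mathbf n)=\langle w(k\mathbf n-\mathbf n')\phi(\mathbf n')\rangle_{\mathbf n'}$. Let $\lambda<0$ be the lowest eigenvalue of $R\equiv R(1)$ on odd functions, and let $\phi$ be its normalized eigenfunction. We eliminate the finite part from Eq. (3) by one iteration and project onto $\phi$. This gives

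$$-\frac1{\mathcal L}=g\lambda+g^2(\lambda_\Sigma+\lambda_U-B),$$

where $\lambda_U=\langle\phi|U|\phi\rangle$, $\lambda_\Sigma$ is the shift caused by $\Sigma$, and

$$B=\mathrm{f.p.}\!\int_0^\infty\frac{k^2dk}{|k^2-1|}\,\|R(k)\phi\|^2 .\tag{4}$$

For odd $\phi$ one has $R(k)\phi=O(1/k)$ at large $k$, so $B$ needs no renormalization. Hence

$$T_c=C\,\varepsilon_F\,e^{-1/g|\lambda|},\qquad C=\frac{2e^\gamma}{\pi}\exp\frac{B-\lambda_\Sigma-\lambda_U}{\lambda^2}.\tag{5}$$

The accuracy is that of the usual GM expansion. By power counting, the second-order self-energy, retardation and third-order diagrams change $\ln C$ by at most $O(g\ln g)$. A short-range $p$-wave scattering volume $v_p$ is negligible if $k_F^3|v_p|\ll g^2$. Away from a resonance this always holds at low enough density.

## III. Critical temperature in the BCS approach

Let $\Pi_l$ project onto angular momentum $l$. Expanding plane waves in Eq. (1) gives

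$$\Pi_{l'}R(k)\Pi_l=-3\,i^{\,l-l'}I_{l'l}(k)\,\Pi_{l'}w\Pi_l,\qquad I_{l'l}(k)=\int_0^\infty j_{l'}(kr)j_l(r)\frac{dr}{r},\tag{6}$$

where $w$ acts by multiplication and $l'=l,\,l\pm2$. At $k=1$ this reads

$$\Pi_{l'}w\Pi_l=r_{ll'}\,\Pi_{l'}R\,\Pi_l,\qquad r_{ll}=-\tfrac23l(l+1),\quad r_{l,l+2}=r_{l+2,l}=2(l+1)(l+2).\tag{7}$$

The odd functions split into four reflection classes, those of $n_x$, $n_y$, $n_z$ and $n_xn_yn_z$. Equation (7) gives $R\ge-0.19D_{zz}$ on the space $l\ge3$. It also bounds the coupling of $l=1$ to $l=3$ by $D_{zz}/8$, and gives the diagonal element $-0.3D_{ii}$ for the function $n_i$.

A class that has $D_{ii}\le D_{zz}/4$, or no $l=1$ component, therefore has no eigenvalue below $-0.28D_{zz}$. Thus the class of $n_z$ is the lowest in all cases evaluated below. At $\epsilon=0$ it is degenerate by symmetry with that of $n_x$.

For static dipoles the solution is known [4]:

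$$\lambda=-2/\pi^2,\qquad \phi=\sqrt2\,\sin(\pi n_z/2).\tag{8}$$

Its amplitudes for $l=1,3,5$ are $0.99274$, $-0.12021$ and $0.00392$.

For circular rotation the pairs have $m=\pm1$ about the rotation axis, and $\lambda=-\mu/2$, where

$$\mu=\frac1{10}+\cfrac{1/3150}{\mu+\frac1{60}-\cfrac{1/27720}{\mu+\frac1{130}-\cdots}}=0.102668 .$$

The amplitudes are $0.98895$, $0.14806$ and $0.00806$. For other $\epsilon$ we use the $6\times6$ block of $R$ with $l\le5$.

The second-order terms will be expressed through the weights

$$W_{ll'l''}=\lambda^{-2}\langle\phi|\Pi_lR\,\Pi_{l'}R\,\Pi_{l''}|\phi\rangle,\qquad \sum W_{ll'l''}=1 .\tag{9}$$

## IV. Scattering away from the Fermi surface

Put $k=e^t$, $y=\cosh t$ and $f_l(y)=(1-y^2)Q_l'(y)$, where $Q_l$ is the Legendre function of the second kind. Then

$$f_l(1)=1,\qquad (y^2-1)f_l''=l(l+1)f_l,\qquad (2l+1)\,yf_l=lf_{l+1}+(l+1)f_{l-1}.$$

The diagonal Bessel integral is $I_{ll}=f_l/[2l(l+1)]$. Integrating the derivative of $j_{l+1}(kr)j_l(r)/r$ gives

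$$I_{l+2,l}=\frac{2l}{3}I_{ll}-\frac{2l+3}{3k}I_{l+1,l+1},$$

and $I_{l,l+2}(k)=I_{l+2,l}(1/k)$. Consequently $kI_{l'l}(k)/I_{l'l}(1)=\chi+\beta f_l\sinh t$, with

$$\begin{aligned}
l'&=l: &\beta&=1, &\chi&=yf_l,\\
l'&=l+2: &\beta&=2l+4, &\chi&=\beta yf_l-(2l+3)f_{l+1},\\
l'&=l-2: &\beta&=2-2l, &\chi&=\beta yf_l+(2l-1)f_{l-1}.
\end{aligned}$$

Only the part even in $t$ contributes to Eq. (4). Introduce the bilinear form

$$\{f,\tilde f\}=\int_1^\infty\frac{f\tilde f-f(1)\tilde f(1)}{y^2-1}\,dy .$$

Then $B/\lambda^2=\ln4+\sum J_{ll'l''}W_{ll'l''}$, where

$$J_{ll'l''}=\{\chi,\tilde\chi\}+\beta\tilde\beta\,\big(\{yf_l,yf_{l''}\}-\{f_l,f_{l''}\}\big)\tag{10}$$

and the tilde refers to the transition $l''\to l'$.

By the recurrence, Eq. (10) contains only the numbers $\{f_a,f_b\}$. The differential equation and an integration by parts give $\{f_a,f_b\}=-H_a-b(b+1)\int_1^\infty Q_aQ_b\,dy$. With the standard values of this integral,

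$$\{f_a,f_b\}=-\frac{a(a+1)H_a-b(b+1)H_b}{a(a+1)-b(b+1)}\quad(a\ne b),$$

$$\{f_a,f_a\}=-H_a-\frac{a(a+1)}{2a+1}\sum_{j>a}\frac1{j^2}.$$

The resulting $J_{ll'l''}$ are listed in Table I.

## V. Deformation of the Fermi surface

The self-energy is $\Sigma(\mathbf k)=-g\int_{k'<1}w(\mathbf k-\mathbf k')\,d\mathbf k'/2\pi$. The average of $w$ over a cone at angle $\arccos x$ from $\mathbf n$ is $P_2(x)w(\mathbf n)$. On the Fermi surface we therefore have

$$\Sigma=-\frac{8gw}{3}\int_0^1x^3P_2\,dx=-\frac{gw}{3},\qquad \partial_k\Sigma=4gw\int_0^1x(1-2x^2)P_2\,dx=-\frac{gw}{2},$$

in agreement with Ref. [8]. Since $\langle w\rangle=0$, the chemical potential is unchanged at this order.

The Fermi momentum becomes $1+gw/6$, and the Fermi velocity is multiplied by $1-gw/12$. The angular density of states is thus multiplied by $1+5gw/12$.

The deformation also moves the arguments of the interaction. For unit vectors,

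$$\mathbf p\cdot\nabla_{\mathbf p}w(\mathbf p-\mathbf p')=\frac{w(\mathbf p)-w(\mathbf p')}{|\mathbf p-\mathbf p'|^2}.$$

The two effects give

$$\lambda_\Sigma=\frac{5\lambda}{12}\langle w|\phi|^2\rangle+\frac16\Big\langle\phi^*(\mathbf n)\frac{[w(\mathbf n)-w(\mathbf n')]^2}{|\mathbf n-\mathbf n'|^2}\phi(\mathbf n')\Big\rangle .\tag{11}$$

The kernel $|\mathbf n-\mathbf n'|^{-2}$ has eigenvalues $-H_l/2$, up to a constant that cancels in Eq. (11). With Eq. (7) we obtain $\lambda_\Sigma/\lambda^2=\sum\sigma_{ll'l''}W_{ll'l''}$, where

$$\sigma_{ll'l''}=\tfrac5{24}(r_{ll'}+r_{l'l''})+\tfrac1{12}\,r_{ll'}r_{l'l''}\,(2H_{l'}-H_l-H_{l''}).\tag{12}$$

For static dipoles Eq. (11) can be integrated directly. With $x=n_z$, the azimuthal average of $|\mathbf n-\mathbf n'|^{-2}$ is $1/(2|x-x'|)$. The two terms are then $-5\lambda^2/12$ and $4\lambda^2/3+2\lambda/9$, so that

$$\lambda_\Sigma/\lambda^2=\frac{11}{12}-\frac{\pi^2}{9}.\tag{13}$$

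This raises $T_c$ by a factor of 1.197, consistent with the 20–25% found numerically in Ref. [9].

## VI. GM approach. The induced interaction

With $\mathbf Q=\mathbf p-\mathbf p'$ and the Fermi distribution $N$, the four particle-hole diagrams [4,5] add up to

$$g^2\int\frac{d\mathbf k}{2\pi}\,\frac{N_{\mathbf k+\mathbf Q}-N_{\mathbf k}}{\xi_{\mathbf k+\mathbf Q}-\xi_{\mathbf k}}\,[w(\mathbf Q)-w(\mathbf k-\mathbf p')]\,[w(\mathbf Q)-w(\mathbf k+\mathbf p)] .$$

The two occupation numbers contribute equally. On odd functions we may reverse both $\mathbf p'$ and the overall sign, and we also replace $\mathbf k$ by $-\mathbf k$.

Choose axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ such that $\mathbf p=(s,0,c)$ and $\mathbf p'=(-s,0,c)$, with $s^2+c^2=1$. Put $\mathbf q=\mathbf p-\mathbf k$ and $\mathbf q'=\mathbf p'-\mathbf k$. Then

$$U=\frac1{4\pi c}\,\mathrm P\!\!\int_{k<1}\frac{d\mathbf k}{q_3}\,\mathcal F,\qquad \mathcal F=[w(\mathbf q)-D_{33}]\,[w(\mathbf q')-D_{33}].\tag{14}$$

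**Reduction to one integral.** Consider the balls

$$k_1^2+k_2^2+q_3^2-s^2<2hq_3 .$$

They have radius $\rho=\sqrt{s^2+h^2}$, and their surfaces all pass through $\mathbf p$ and $\mathbf p'$. The Fermi sea is the ball with $h=c$. Let $\Phi(h)$ be the integral of $\mathcal F/q_3$ over the ball with parameter $h$.

Inversion through the center of the ball $h=0$ maps $(\mathbf q,\mathbf q')$ to $(-\mathbf q',-\mathbf q)$. It preserves $\mathcal F$ and reverses $q_3$, so $\Phi(0)=0$. Differentiating the step function with respect to $h$ produces a factor $2q_3$, which cancels the energy denominator:

$$\Phi'(h)=2\int d\mathbf k\,\mathcal F\,\delta(2hq_3+s^2-k_1^2-k_2^2-q_3^2)=4\pi\rho\,\langle\mathcal F\rangle_{\rm surface}.$$

Let $S(c)$ be the average of $\mathcal F$ over the Fermi sphere. Since $w$ is scale invariant, the surface average above equals $S(h/\rho)$. Taking $\tau=h/\rho$ as the integration variable, we obtain

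$$U=\frac{s^2}{c}\int_0^c\frac{S(\tau)\,d\tau}{(1-\tau^2)^2}.\tag{15}$$

**The spherical average.** On the Fermi sphere,

$$q^2q'^2=4(q_3^2+s^2k_2^2),\qquad q_1q_1'=\nu-k_2^2,\qquad \nu\equiv2cq_3-q_3^2 .$$

Write $\bar D_{ii}=D_{ii}-D_{33}$. After dropping terms odd in $k_1$ or $k_2$,

$$\begin{aligned}q^2q'^2\mathcal F={}&\bar D_{11}^2(q_1q_1')^2+\bar D_{22}^2k_2^4+2\bar D_{11}\bar D_{22}k_2^2(q_1q_1'+2s^2)\\&+4(D_{12}^2k_2^2+D_{13}^2q_3^2)\,q_1q_1'+4D_{23}^2q_3^2k_2^2 .\end{aligned}$$

The azimuthal average of $1/q^2q'^2$ is $1/[4|q_3|(s^2+cq_3)]$, and $q_3$ is uniformly distributed on $[c-1,c+1]$. Denote $\langle F/q^2q'^2\rangle$ by $[F]$, and put $G=(c^2+s^2\ln s^2)/c^4$. Elementary integration gives

$$[\nu^2]=\frac{(1+c^2)^2G}{8}-\frac{c^2}{6},\qquad [\nu q_3^2]=\frac{c^2}{6}-\frac{(1-c^4)G}{8},\qquad [k_2^4]=\frac G8,$$

$$[\nu k_2^2]=\frac{(1+c^2)G}{8}-\frac1{12},\qquad [q_3^2k_2^2]=\frac1{12}-\frac{s^2G}{8},\qquad [k_2^2]=\frac{1-c^2G}{8s^2}.$$

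Hence, for any $D$,

$$\begin{aligned}S={}&\frac G8\Big[(c^2\bar D_{11}-\bar D_{22})^2+4c^2D_{12}^2-4s^2D_{23}^2-4s^2c^2D_{13}^2\Big]+\frac{s^2}{6}\bar D_{11}^2\\&+\frac13\Big[\bar D_{11}\bar D_{22}-D_{12}^2+D_{23}^2+(c^2-s^2)D_{13}^2\Big].\end{aligned}\tag{16}$$

For static dipoles, let $X,Y,Z$ be the squared components of the dipole direction along $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Then $S=G(E_0+s^2E_1+s^4E_2)+E_3+s^2E_4$, with

$$E_0=\frac{(1-Z)^2}{8},\qquad E_1=-\frac{X+3YZ}{4},\qquad E_2=\frac{(1-Y)^2}{8},$$

$$E_3=\frac{Z^2}{3},\qquad E_4=\frac{X^2-6XZ+Z^2}{6}.$$

Equation (15) now yields the closed form

$$U=\frac{s^2}{c}\sum_{i=0}^4E_iG_i(c),\tag{17}$$

$$G_4=\ell,\qquad G_3=\frac{c}{2s^2}+\frac\ell2,\qquad G_1=\frac\ell3+\frac{\Lambda-c^2}{3c^3},$$

$$G_2=G_1+\ell-\frac\Lambda c,\qquad G_0=G_1+G_3-2\ell+\frac\Lambda c-M .$$

Here $\ell=\operatorname{artanh}c$, $\Lambda=-\ln(1-c^2)$, and $M=-\int_0^c\ln(1-\tau^2)\,d\tau/(1-\tau^2)$.

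**Matrix elements.** The block $\Pi_lU\Pi_{l''}$ is a rotationally covariant quadratic form in $D$. By the Wigner–Eckart theorem it contains one constant for each allowed rank $0$, $2$, $4$. This is also the number of allowed intermediate values $l'$, so we write

$$\Pi_lU\Pi_{l''}=\sum_{l'}u_{ll'l''}\,\Pi_lR\,\Pi_{l'}R\,\Pi_{l''},\tag{18}$$

with coefficients independent of $D$. The linear systems that determine them are nonsingular for all blocks used below. It thus suffices to evaluate Eq. (18) for static dipoles at several values of $m$.

Define $\langle F\rangle_U=\int_0^12c\,dc\,\overline{FU}$, where the bar is the average over orientations of the frame. Symmetrized products of spherical harmonics of $\mathbf p$ and $\mathbf p'$ are polynomials in $c^2$, $x_+^2=c^2Z$ and $x_-^2=s^2X$. This follows from

$$p_zp_z'=x_+^2-x_-^2,\qquad p_z^2+p_z'^2=2(x_+^2+x_-^2),\qquad \mathbf p\cdot\mathbf p'=2c^2-1 .$$

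The orientation averages are

$$\overline{Z^aX^bE_i}=\frac{(2a-1)!!\,(2b-1)!!}{(2a+2b+5)!!}\,\omega_i,$$

$$\omega_0=\tfrac12(b+1)(b+2),\qquad \omega_1=-(b+2)(a+b+1),\qquad \omega_2=\tfrac12(a+b+1)(a+b+2),$$

$$\omega_3=\tfrac13(2a+1)(2a+3),\qquad \omega_4=\tfrac23(a^2+b^2-6ab-a-b).$$

With $L=\ln2$ and $K=\pi^2/12-\ln^22$, the remaining integrals are

$$\int_0^1c^{2j}\ell\,dc=\frac{L+H_j/2}{2j+1},\qquad \int_0^1c^{2j-1}\Lambda\,dc=\frac{H_j}{2j}\quad(j\ge1),$$

$$\int_0^1c^{2j}M\,dc=\frac{1}{2j+1}\Big(K+\sum_{i=1}^j\frac{H_i}{2i}\Big).$$

Lower moments of $\Lambda$ cancel. For example,

$$\langle1\rangle_U=\frac{4(1-K)}{45},\qquad \langle c^2\rangle_U=\frac{31-16K}{900},\qquad \langle p_zp_z'\rangle_U=\frac{32L+44K}{1575}-\frac1{90}.$$

The $m=0$ and $m=1$ elements of the block $l=l''=1$ give

$$\frac{u_{111}}{25}+\frac{u_{131}}{2100}=3\langle p_zp_z'\rangle_U,\qquad \frac{u_{111}}{100}+\frac{u_{131}}{3150}=\frac32\langle2c^2-1-p_zp_z'\rangle_U .$$

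Therefore

$$u_{111}=\tfrac8{15}(8L+2K-1),\qquad u_{131}=\tfrac{18}5(24K-64L-7).\tag{19}$$

The other blocks are treated in the same way. In units of $10^{-3}$, their elements are:

- $U_{13}=-9.611$ for $m=0$ and $-4.964$ for $m=1$.
- $U_{33}=-5.823$ for $m=0$ and $3.057$ for $m=1$; its trace over all $m$ is $2.706$.
- $U_{15}=2.864$ for $m=0$.
- $U_{35}=-0.520$ for $m=0$ and $-1.026$ for $m=1$.

The exact moments give, in particular,

$$u_{113}=\frac{1088L-48K-716}{105},\qquad u_{133}=\frac{373+416L-96K}{35},\qquad u_{135}=54-48L .$$

## VII. The pre-exponential factor

Collecting the three contributions, we arrive at

$$\ln C=\ln\frac{8e^\gamma}{\pi}+\sum_{l,l',l''}\big(J_{ll'l''}-\sigma_{ll'l''}-u_{ll'l''}\big)W_{ll'l''}.\tag{20}$$

The polarization enters only through the first-order weights $W$.

**Table I.** Universal coefficients, and the weights $10^3W$ for four polarizations. For $l\ne l''$ the weight includes the term with $l$ and $l''$ interchanged.

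| $ll'l''$ | $J$ | $\sigma$ | $u$ | $\epsilon=1$ | $\epsilon=1/2$ | $\epsilon=1/5$ | $\epsilon=0$ |
|---|---|---|---|---|---|---|---|
| 111 | $\pi^2/15-1$ | $-5/9$ | 2.78891 | 960.000 | 958.793 | 952.351 | 927.851 |
| 131 | $7\pi^2/5+24$ | $25$ | −155.351 | 11.4286 | 12.1752 | 16.0615 | 29.4555 |
| 113 | $-\pi^2/35-1$ | $10/3$ | 0.20693 | 25.367 | 26.324 | 31.364 | 49.501 |
| 133 | $4\pi^2/35-1$ | $-35/6$ | 17.958 | 2.819 | 2.305 | −0.296 | −8.250 |
| 313 | $16/9-13\pi^2/105$ | $-15$ | −34.790 | 0.168 | 0.181 | 0.258 | 0.660 |
| 333 | $2\pi^2/105-43/18$ | $-10/3$ | −26.595 | 0.174 | 0.172 | 0.183 | 0.578 |
| 353 | $10\pi^2/21+95/18$ | $410/3$ | 595.68 | 0.0141 | 0.0160 | 0.0267 | 0.0750 |
| 135 | $-5/3$ | $157/6$ | 20.729 | 0.026 | 0.030 | 0.053 | 0.162 |
| 335 | $-10\pi^2/231-25/18$ | $56/3$ | −29.1 | 0.003 | 0.003 | −0.001 | −0.023 |
| 355 | $20\pi^2/231-71/36$ | $-155/6$ | 85.1 | 0.001 | 0.001 | −0.001 | −0.010 |

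The last two rows contribute less than $10^{-3}$ to $\ln C$ in every case, and the omitted terms are of higher order in the small partial-wave amplitudes. We accordingly quote $C$ to three digits.

**Table II.** Parameters of $T_c=C\varepsilon_F\exp(-A\varepsilon_F/nd^2)$, where $A=1/(6\pi|\lambda|)$.

| $\epsilon$ | $A$ | $\sum JW$ | $-\sum\sigma W$ | $-\sum uW$ | $C$ |
|---|---|---|---|---|---|
| 1 (static) | $\pi/12$ | 0.0715 | 0.1800 | −0.9563 | **2.24** |
| 1/2 | 0.4187 | 0.0989 | 0.1543 | −0.8287 | **2.55** |
| 1/5 | 0.6524 | 0.2413 | 0.0207 | −0.1651 | **5.00** |
| 0 (circular) | 1.0335 | 0.7317 | −0.4366 | 2.1167 | **50.6** |

For static dipoles the truncation can be tested against results that contain all partial waves. The self-energy entry agrees with Eq. (13). For the induced interaction, Eq. (8) gives $\phi(\mathbf p)\phi(\mathbf p')=\cos\pi x_--\cos\pi x_+$, so that

$$\lambda_U=\sum_{j\ge1}(-1)^{j+1}\frac{\pi^{2j}}{(2j)!}\,\langle x_+^{2j}-x_-^{2j}\rangle_U=0.03927 .$$

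The first five moments are $12.5266$, $6.6770$, $3.7935$, $2.3392$ and $1.5404$, in units of $10^{-3}$. This reproduces $\lambda_U/\lambda^2=0.9563$. Thus

$$T_c=2.24\,\varepsilon_F\exp\Big(-\frac{\pi\varepsilon_F}{12nd^2}\Big).\tag{21}$$

Let us compare this with Ref. [4] term by term. Its effective cutoff and second Born term together correspond to $\ln0.42+0.86\pi^4/36=1.46$. This agrees with our $B/\lambda^2=1.458$. The omitted self-energy accounts for a factor of 1.20.

The remaining factor of 1.30 comes from the particle-hole diagrams. These are separated by expanding the product $\mathcal F$ and using $\langle w(\mathbf p-\mathbf k)\rangle_{\mathbf k}=w(\mathbf p)/4$. In units of $(g/3)^2$ they are:

| | bubble | each vertex diagram | crossed diagram | sum |
|---|---|---|---|---|
| Ref. [4], Monte Carlo | 0.19 | −0.08 | 0.42 | 0.45 |
| this work | 0.192 | −0.050 | 0.261 | 0.353 |

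The bubble agrees. The other Monte Carlo values exceed ours by a common factor of about 1.6. This suggests a normalization error, although we cannot identify its origin. We have checked our normalization in three ways.

1. For $\mathcal F=1$, Eq. (15) gives the Lindhard function $1/2+s^2\ell/2c$. The four diagrams then cancel for a contact interaction, as they must for identical fermions.

2. For $\mathcal F=q_3^2/q^2$, which has the form of a vertex diagram, direct integration of Eq. (14) in polar coordinates about $\mathbf p$ gives $U=1/4$. The surface average is $(1+c^2)/4$, and Eq. (15) also gives $1/4$.

3. The average $S$, which includes the crossed term, is related to the kernel of $R^2$. For static dipoles that kernel is $S+\frac12D_{33}[s^2(X-Z)-D_{33}]$. Equation (16) then gives $\langle Y_{10}|R^2|Y_{10}\rangle=17/420$, equal to the value $1/25+1/2100$ from Eq. (7).

For circular rotation we find

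$$T_c=50.6\,\varepsilon_F\exp(-1.0335\,\varepsilon_F/nd^2).\tag{22}$$

Here the self-energy lowers $T_c$ by a factor of 0.65, and the induced interaction raises it by $e^{2.117}=8.3$. Both effects are opposite to those in the static gas.

The reversal of the induced interaction is already visible in the $p$-wave block. Equation (19) gives

$$\langle Y_{10}|U|Y_{10}\rangle=\frac{0.0376\,(1+3\epsilon)^2-0.1233\,(1-\epsilon)^2}{16},$$

which changes sign at $\epsilon\approx0.17$.

## VIII. Anisotropic order parameter

The same corrections fix the scale of the gap. To leading order, $\Delta=\Delta_0\phi$ on the Fermi surface. At $T=0$ the logarithm $\mathcal L$ is replaced by $\ln(2/|\Delta|)$, and the second-order terms are unchanged. Projection onto $\phi$ gives the standard relation for anisotropic pairing [17],

$$\Delta_0=\pi e^{-\gamma}\,T_c\,\exp\big(-\langle|\phi|^2\ln|\phi|\rangle\big).$$

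For the function (8) the average equals $(1-\ln2)/2$. The largest gap of the static gas is therefore

$$\Delta_{\max}=2\pi e^{-\gamma-1/2}\,T_c=4.80\,\varepsilon_F\exp(-\pi\varepsilon_F/12nd^2).$$

## IX. Concluding remarks

Equations (5) and (20) give the low-density transition temperature, prefactor included, for any dipolar interaction between identical fermions in three dimensions. For static dipoles it is 56% higher than the accepted value. For circularly rotating dipoles, a mean-field calculation that includes exchange underestimates $T_c$ by a factor of 8.3 in the dilute limit.

These results are asymptotic. We have not calculated the corrections to $\ln C$ that vanish as $g\to0$, and they may be sizable at experimental densities. The short-range potential also matters when the shielding core is not small, or near a $p$-wave resonance [10,14]. In those regimes Eqs. (21) and (22) provide the low-density limit against which numerical many-body calculations can be tested.
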